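\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{qstn}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\Kos}{\mathcal{K}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tX}{\widetilde{X}}

\title{Degrees and sizes of geproci sets in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set spanning $\P^n$ is geproci if its general projection to a hyperplane is a complete intersection. Kettinger showed that $\P^3(\F_q)$ is geproci. Examples in every dimension were recently found in characteristic $p>0$, with a number of points exponential in $n^2$.

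We extend Kettinger's theorem to every $\P^n$ with degrees independent of $n$, and we prove converse statements for arbitrary geproci sets. For a fixed odd $p$, the smallest geproci set in $\P^n$ has $\Theta(p^n)$ points. The exact minimum is $4^{n-2}$, $4\cdot3^{n-3}$ and $4\cdot5^{n-3}$ for $p=2$, $3$ and $5$. When $p$ is large in terms of the two smallest degrees alone, we determine all possible types in all dimensions: a type occurs if and only if each of its other degrees is a multiple of $p$.
\end{abstract}

\section{Introduction}
Positive characteristic has become a rich source of point sets whose general projections are complete intersections. We ask which degrees these complete intersections can have, and how few points they can have. Throughout, $K$ is an algebraically closed field of characteristic $p>0$.

\begin{defn}
Let $n\geq3$ and $d_1\leq\dots\leq d_{n-1}$. A finite set $Z$ spanning $\P^n_K$ is \textbf{geproci of type} $(d_1,\dots,d_{n-1})$ if its projection $\overline Z$ from a general point to a hyperplane is the complete intersection of hypersurfaces of degrees $d_1,\dots,d_{n-1}$.
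\end{defn}

Thus our geproci sets are reduced and nondegenerate. They satisfy $d_1\geq2$ and $|Z|=d_1\cdots d_{n-1}$. In $\P^3$ every type $(a,b)$ with $2\leq a\leq b$ is realized by a \textbf{grid}, the intersection of $a$ lines of one ruling of a smooth quadric with $b$ lines of the other. See \cite{CFFHMSS,CM} for the foundations of the subject and \cite{F} for a recent survey.

Kettinger \cite[Theorem 1]{K} proved that $\P^3(\F_q)$ is geproci of type $(q+1,q^2+1)$. The first examples with $n\geq4$ are due to Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond \cite{AS}. They raise the dimension by one by placing a copy of a finite field on each line of a cone over a geproci set. In their construction each new degree exceeds the sum of the numbers $d_i-1$ already used, so the degrees grow geometrically. For odd $p$ they obtain sets of type $(3,p,p^2,\dots,p^{n-2})$, with $3p^{(n-1)(n-2)/2}$ points. Their necessary conditions concern sets on concurrent lines in $\P^3$.

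Theorem \ref{lift} below removes the growth of the degrees. For instance, it extends Kettinger's theorem to type $(q+1,q^2+1,q^3,\dots,q^3)$ in every dimension. Most of the paper is devoted to two converses, which assume nothing about the shape of $Z$.

The first concerns size. Put $p^*=p$ for odd $p$ and $p^*=4$ for $p=2$, and let $M(n,p)$ be the least cardinality of a geproci set in $\P^n_K$. Theorem \ref{size} states that
$$e^{-p^*/e}\,(p^*)^{n-1}\ \leq\ M(n,p)\ \leq\ 4\,(p^*)^{n-3},$$
with equality on the right for $p\leq5$. This determines the order of growth in $n$ for every $p$.

The second concerns types. By Theorem \ref{types}, if $p>b^{3a^2}$, then a geproci set of type $(a,b,d_3,\dots,d_{n-1})$ exists if and only if $p$ divides all of $d_3,\dots,d_{n-1}$. No bound is placed on $n$ or on these degrees. The divisibility is also necessary for every $p$ if $a=b=2$ or $d_3>ab$. We do not know whether it is always necessary, and we do not determine $M(n,p)$ exactly for $p\geq7$.

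\section{Lifting Geproci Sets}
We use the Artin--Schreier interpolation of \cite{AS}; the case of the next theorem in which $n=4$ and $d_3$ is a power of $p$ is contained in \cite[Theorem 4.2]{AS}. The new observation is that all the added equations can be interpolated on the same plane set.

\begin{thm}\label{lift}
Let $Y\subseteq\P^3_K$ be geproci of type $(a,b)$, and fix a vector in $K^4$ for each of its points. Let $Q\geq a+b-2$ be a power of $p$, and let $d_3\leq\dots\leq d_{n-1}$ be multiples of $Q$ that are at least $a+b-1$. Then
$$Z=\{[y:u_3:\dots:u_{n-1}]\ :\ y\in Y,\ u_i^{d_i}=u_i\}\subseteq\P^n_K$$
is geproci of type $(a,b,d_3,\dots,d_{n-1})$.
\end{thm}
\begin{proof}
Since $p\mid d_i$, the polynomial $u^{d_i}-u$ has $d_i$ distinct roots, among them $0$ and $1$. So $Z$ spans $\P^n$ and has $ab\,d_3\cdots d_{n-1}$ points.

Let $t$ be the last coordinate on $K^4$, and project to $t=0$ from a general point $[P_0:c]$ with $t(P_0)=1$. The image of $[y:u]$ is $[\bar y:u-t(y)c]$, where $\bar y=y-t(y)P_0\in K^3$. The points $\bar y$ are the complete intersection of ternary forms $F_1(x),F_2(x)$ of degrees $a,b$. They therefore impose independent conditions in every degree $j\geq a+b-2$.

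Now $(u_i+t(y)c_i)^{d_i}$ is a polynomial in $u_i^Q$, and both $Q$ and $d_i-1$ are at least $a+b-2$. Hence
$$(u_i+t(y)c_i)^{d_i}-(u_i+t(y)c_i)=u_i^{d_i}+\sum_{j\geq a+b-2}\lambda_{ij}(y)\,u_i^{d_i-j}.$$
Choose forms $G_{ij}(x)$ of degree $j$ with $G_{ij}(\bar y)=\lambda_{ij}(y)$ for all $y$, and set $F_i=u_i^{d_i}+\sum_jG_{ij}(x)u_i^{d_i-j}$. The forms $F_1,\dots,F_{n-1}$ have no common zero with $x=0$, so their common zeros are exactly the points of $\overline Z$. The number of these points is the product of the degrees, so the intersection is reduced by B\'ezout's theorem.
\end{proof}

Since $q^3\geq q^2+q+1$, we can take Kettinger's set for $Y$ and $Q=d_i=q^3$.

\begin{cor}
For every prime power $q$ and every $n\geq3$, the points $[y:u]$, where $y$ runs over representatives of $\P^3(\F_q)$ and $u\in\F_{q^3}^{\,n-3}$, form a geproci set of type $(q+1,q^2+1,q^3,\dots,q^3)$.
\end{cor}

\begin{ex}\label{small}
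The four coordinate points of $\P^3$ are geproci of type $(2,2)$. Taking $Q=p$, we obtain every type $(2,2,d_3,\dots,d_{n-1})$ in which $d_3,\dots,d_{n-1}$ are multiples of $p$ other than $2$. The type $(2,2,p^*,\dots,p^*)$ gives $4(p^*)^{n-3}$ points. In $\P^6$ with $p=3$ this is $108$ points, compared with $3^{11}$ for the type $(3,3,9,27,81)$.
\end{ex}

\section{The Degrees of a Geproci Set}
\subsection{Moving the Center of Projection}
From now on $Z\subseteq\P^n_K$ is any geproci set, of type $(d_1,\dots,d_r)$ with $r=n-1$. Put
$$N=|Z|,\qquad m=\sum_{i=1}^r(d_i-1)-1.$$
Choose coordinates in which each point of $Z$ has the form $z=(z',1)$. Let $L=K(y_0,\dots,y_r)$ be a rational function field. Projection from the generic point $P=(y,1)$ sends $z$ to $\bar z=z'-y\in L^{r+1}$. The numbers of minimal generators of the ideal of a projection are computed by ranks of matrices depending polynomially on the center. Hence the ideal of $\overline Z$ in $R=L[x_0,\dots,x_r]$ is generated by forms $F_1,\dots,F_r$ of degrees $d_1,\dots,d_r$. On $\P^n_L$ we use the coordinates $(x,t)$ in which $P=(0,1)$ and $z=(\bar z,1)$.

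Let $B=\bigoplus_{j\in\mathbb Z}B_j$, where each $B_j$ is a copy of $L^Z$ and multiplication is pointwise. Evaluation at the vectors $\bar z$ identifies $A=R/(F_1,\dots,F_r)$ with a graded subring of $B$. Let $h=(1,\dots,1)\in B_1$ be the vector of values of $t$. Since $Z$ spans $\P^n$,
$$h\notin A_1.$$

Let $\iota$ be contraction with the Euler field $\sum x_s\partial/\partial x_s$, and let $\vol=dx_0\wedge\dots\wedge dx_r$. At $\bar z$ the covectors $dF_i$ are independent and annihilate $\bar z$. So there is a nowhere zero $J\in B_m$ with $dF_1\wedge\dots\wedge dF_r=J\,\iota\vol$ on $\overline Z$. The Euler--Jacobi formula, valid in every characteristic \cite{KK}, says that $\sum_zf(z)/J(z)=0$ for $f\in A_m$. The Hilbert function of a complete intersection satisfies $\dim A_j+\dim A_{m-j}=N$. Therefore
\begin{equation}\label{dual}
A_j=\Big\{f\in B_j:\ \sum_{z}\frac{f(z)g(z)}{J(z)}=0\text{ for all }g\in A_{m-j}\Big\}.
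\end{equation}

For $v\in K^{r+1}$ put $\partial_v=\sum v_s\partial/\partial x_s$ and $D_v=\sum v_s\partial/\partial y_s$. The derivation $D_v$ acts on $B$ entrywise and on $R$ coefficientwise. For $f\in R$ the chain rule gives
\begin{equation}\label{chain}
D_v(f|_{\overline Z})=(D_vf)|_{\overline Z}-h\,(\partial_vf)|_{\overline Z}.
\end{equation}

\begin{lemma}\label{conductor}
The ideal $\cc=\{g\in A:hg\in A\}$ contains all partial derivatives of all the $F_i$. More precisely, $h\,\partial_vF_i=D_vF_i$ on $\overline Z$. Moreover $\cc_{m-1}\neq A_{m-1}$.
\end{lemma}
\begin{proof}
The first claims follow from \eqref{chain} with $f=F_i$. If $hA_{m-1}\subseteq A_m$, then \eqref{dual} gives $h\in A_1$, which is false.
\end{proof}

\subsection{Tame Degrees and the Smallest Geproci Sets}
\begin{defn}
A degree $d_i$ is \textbf{tame} if $p\nmid d_i$ or $d_i=2$.
\end{defn}
A degree that is not tame is at least $p^*$.

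\begin{thm}\label{tame}
If exactly $\tau$ of the degrees of a geproci set are tame, then every tame degree is at least $\tau$.
\end{thm}
\begin{proof}
Put $e_i=d_i-1$ if $d_i$ is tame and $e_i=d_i$ otherwise. Then $e_1\leq\dots\leq e_r$. Let $\CC\subseteq R$ be the preimage of $\cc$. We claim that $\CC_{e_j}$ generates an ideal of height at least $j+1$.

First suppose $d_j>2$. The forms $F_1,\dots,F_j$ and their partial derivatives lie in the ideal generated by $\CC_{\leq e_j}$. This is clear except for an $F_i$ of degree greater than $e_j$. In that case $d_i=d_j$ is prime to $p$, and Euler's identity writes $F_i$ in terms of its derivatives. The common zero set of all these forms misses $V(F_{j+1},\dots,F_r)$, because $dF_1$ vanishes nowhere on $\overline Z$. So it has dimension less than $r-j$, as required.

Now suppose $d_j=2$, and fix $z\in Z$. For $i\leq j$ the linear form
$$\sum_s\bar z_s\frac{\partial F_i}{\partial x_s}(x)=\sum_s\frac{\partial F_i}{\partial x_s}(\bar z)\,x_s$$
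lies in $\CC_1$. These $j$ forms are independent and vanish at $\bar z$, while some partial derivative of $F_1$ does not vanish at $\bar z$. Thus $\dim\CC_1\geq j+1$, and the claim is proved.

By the claim, general elements of $\CC$ of degrees $e_1,e_1,e_2,\dots,e_r$ form a regular sequence. The quotient of $R$ by this sequence vanishes in degrees greater than
$$(e_1-1)+\sum_{i=1}^r(e_i-1)=m+e_1-\tau.$$
Lemma \ref{conductor} now gives $m-1\leq m+e_1-\tau$. Hence every tame $d_i$ satisfies $d_i=e_i+1\geq e_1+1\geq\tau$.
\end{proof}

\begin{thm}\label{size}
For all $p$ and all $n\geq3$,
$$e^{-p^*/e}\,(p^*)^{n-1}\leq M(n,p)\leq4\,(p^*)^{n-3}.$$
If $p\leq5$, then $M(n,p)=4\,(p^*)^{n-3}$.
\end{thm}
\begin{proof}
Example \ref{small} gives the upper bound. By Theorem \ref{tame}, a geproci set with $\tau$ tame degrees satisfies
$$N\geq\Big(\frac{\max(\tau,2)}{p^*}\Big)^{\tau}(p^*)^{n-1}.$$
The minimum of $(s/p^*)^s$ over real $s>0$ is $e^{-p^*/e}$, which gives the lower bound. Finally let $p^*\leq5$. For $\tau=1,2,3,4$ the first factor is $2/p^*$, $4/(p^*)^2$, $27/(p^*)^3$, $256/(p^*)^4$, and for all other $\tau$ it is at least $1$. The least of these values is $4/(p^*)^2$.
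\end{proof}

\subsection{Gaps between Degrees}
A projective set of pure positive dimension is \emph{connected in codimension one} if it stays connected after removing any closed subset of codimension at least two. By Grothendieck's connectedness theorem \cite[Expos\'e XIII, \S2]{G}, if such a set has dimension at least two, then its intersection with a hypersurface containing none of its components is again connected in codimension one.

\begin{prop}\label{gap}
Suppose that $d_{j+1}>d_1d_j$ for some $j$ with $2\leq j<r$. Then there is a geproci set of type $(d_1,\dots,d_j)$ in $\P^{j+1}_K$, and $p\mid d_i$ for all $i>j$.
\end{prop}
\begin{proof}
We work over the algebraic closure $\overline L$. Put $X_l=V(F_1,\dots,F_l)\subseteq\P^r$. Each component of $X_l$ meets $V(F_{l+1},\dots,F_r)$, so it contains a point of $\overline Z$, at which $X_l$ is smooth. Hence the complete intersection $X_l$ is reduced. Choose $v$ so that $g=\partial_vF_1$ vanishes nowhere on $\overline Z$, and put $\phi=D_vF_1$. Let $\tX\subseteq\P^n$ be the closure of the graph of $t=\phi/g$ over $X_j\setminus V(g)$. It contains $Z$ by Lemma \ref{conductor}, and each of its components meets $Z$.

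\emph{Step 1: $\tX$ does not depend on $P$.} Let $W$ be the common zero set of the forms of degree $d_j$ vanishing on $Z$. It is defined over $K$. If $f(x,t)$ is such a form, then $g^{d_j}f(x,\phi/g)$ is a form of degree $d_1d_j<d_{j+1}$ vanishing on $\overline Z$, so it lies in $(F_1,\dots,F_j)$. Thus $\tX\subseteq W$. Conversely, $F_1,\dots,F_j$ and $tg-\phi$ vanish on $Z$ and have degree at most $d_j$, so $W\setminus V(g)\subseteq\tX$. Therefore $\tX$ is the union of the components of $W$ that meet $Z$, and it is defined over $K$.

In particular the generic point $P$ is not on $\tX$, and the projection $\tX\to X_j$ is finite and birational. The pairs of distinct points of $\tX$ collinear with $P$ form a set of dimension at most
$$2(r-j)+1-n=\dim\tX-j\leq\dim\tX-2.$$
So the projection is a homeomorphism outside codimension two. Since $X_j$ is connected in codimension one, so is $\tX$.

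\emph{Step 2: a linear section of $\tX$ is geproci.} Let $\Lambda\cong\P^{j+1}_K$ be a general linear subspace. The projection of $\tX\cap\Lambda$ from a general point of $\Lambda$ is a general linear section of a general projection of $\tX$. It is therefore a reduced complete intersection of type $(d_1,\dots,d_j)$. The general linear sections of $\tX$ of positive dimension are reduced and connected, so their ideal sheaves have $H^1=0$. Consequently a linear equation of a general hyperplane section of any of them would lift to it. As $\tX\supseteq Z$ spans $\P^n$, the set $\tX\cap\Lambda$ spans $\Lambda$.

\emph{Step 3: forms through $Z$.} For $j\leq l\leq r$ let $\tX_l$ be the set $\tX\cap V(F_{j+1},\dots,F_l)$, so that $\tX_r=Z$. As before, each component of $\tX_l$ contains a point of $Z$, and near that point $\tX_l\to X_l$ is an isomorphism. Thus $\tX_l$ has pure dimension $r-l$. For $l<r$ it is connected in codimension one, by Grothendieck's theorem.

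Let $f(x,t)$ be a form of degree $d\leq d_{l+1}$ vanishing on $\tX_{l+1}$. Along each component of $\tX_{l+1}$, the set $\tX_l$ is generically smooth and $F_{l+1}$ vanishes to order one. So $f/F_{l+1}$ is a regular section of $\mathcal O(d-d_{l+1})$ on the normalization of each component of $\tX_l$. It is zero if $d<d_{l+1}$ and constant if $d=d_{l+1}$. If two components meet in codimension one, then $F_{l+1}$ does not vanish identically on their intersection, since $\tX_l$ is singular there. Hence all the constants agree.

By descending induction, every form of degree at most $d_{l+1}$ vanishing on $Z$ agrees on $\tX_l$ with a linear combination of those $F_i$, $i>l$, that have the same degree.

\emph{Step 4: divisibility.} Suppose $p\nmid d_{l+1}$, where $j\leq l<r$. For every $w\in K^{r+1}$ the form $t\,\partial_wF_{l+1}-D_wF_{l+1}$ vanishes on $Z$. By Step 3, $t\,\partial_wF_{l+1}$ agrees on $\tX_l$ with a form in $x$ alone. Euler's identity then gives $tF_{l+1}=\psi(x)$ on $\tX_l$ for some form $\psi$. Hence
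$$g\psi\equiv F_{l+1}\phi\pmod{F_1,\dots,F_l}.$$
Since $F_1,\dots,F_{l+1},g$ is a regular sequence, $\phi\equiv g\lambda$ for a linear form $\lambda(x)$. Then $Z$ lies in the hyperplane $t=\lambda(x)$, a contradiction.
\end{proof}

\section{Geproci Sets in Large Characteristic}
\subsection{A Trace Identity}
To treat types without a gap, we study how the Jacobian $J$ varies with $P$. In this subsection we assume $p>N$. Fix a nonzero $v\in K^{r+1}$ and write
$$D=D_v,\qquad \av f=\frac1N\sum_zf(z)\ \ (f\in B_0),\qquad \mu=\frac{DJ}{J},\qquad \nu=\mu-\av\mu.$$

\begin{lemma}\label{mu}
If $g\in\cc$, then $\mu g-Dg\in A$. Moreover $\mu\cc^2\subseteq A$.
\end{lemma}
\begin{proof}
By \eqref{chain} we have $DA\subseteq A+hA$, so $\cc\cdot DA\subseteq A$. Take $g\in\cc_j$ and $f\in A_{m-j}$, and differentiate $\sum_zfg/J=0$. Since $g\,Df\in A_m$, we get $\sum_zf\,(Dg-\mu g)/J=0$. The first claim follows from \eqref{dual}. For $g,g'\in\cc$ we then have $\mu gg'=(\mu g-Dg)g'+g'Dg\in A$.
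\end{proof}

Let $\Kos(A)\subseteq\Kos(B)$ be the exterior algebras on $dx_0,\dots,dx_r$ over $A$ and $B$. We give each $dx_s$ degree one and omit wedge signs. With the differential $\iota$, these are the Koszul complexes on $x_0,\dots,x_r$. A \emph{cycle} is a form killed by $\iota$, and a \emph{boundary} will always mean an element of $\iota\Kos(A)$.

Let $\omega_i\in\Kos(A)$ be the cycle $dF_i$, and put $\omega=\omega_1\cdots\omega_r=J\iota\vol$ and $\sigma=\sum d_i$. An $r$-cycle $\xi\in\Kos(B)$ of degree $\sigma$ equals $f\omega$ for a unique $f\in B_0$, and we set $\av\xi=\av f$.

\begin{lemma}\label{koszul}
\begin{enumerate}
\item[(a)] The functional $\av{\cdot}$ vanishes on boundaries. In particular it vanishes on the product of a boundary with a cycle of $\Kos(A)$.
\item[(b)] A homogeneous $i$-cycle $\beta\in\Kos(A)$ is a boundary if $\av{\beta\,\omega_{l_1}\cdots\omega_{l_{r-i}}}=0$ for every such product of degree $\sigma$.
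\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the Euler--Jacobi formula. By the theorem of Tate and Assmus \cite[Theorem 2.3.11]{BH}, the Koszul homology of a complete intersection is the exterior algebra on its first homology. Here the first homology has as a basis the classes of the $\omega_i/d_i$. So modulo boundaries $\beta$ is an $L$-linear combination of products of $i$ of the $\omega_l$. By (a), the numbers in (b) are the coefficients of this combination, up to sign.
\end{proof}

\begin{prop}\label{variance}
If $r\geq3$, then $\av{\nu^2}=0$.
\end{prop}
\begin{proof}
Each $\nu\omega_j\omega_k$ lies in $\Kos(A)$ by Lemma \ref{mu}, and is a boundary by Lemma \ref{koszul}(b). If $r\geq4$, we finish by applying Lemma \ref{koszul}(a) to
$$\nu^2\omega=(\nu\omega_1\omega_2)(\nu\omega_3\cdots\omega_r).$$
For the rest of the proof let $r=3$. We write $\epsilon_{ijk}$ for the alternating symbol.

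\emph{Step 1: three cycles.} Put $g_i=\partial_vF_i$, and let $\iota_v$ be contraction with $v$. By Lemmas \ref{conductor} and \ref{koszul}(b), $h\omega_i=\iota\Omega_i$ for a homogeneous $2$-form $\Omega_i\in\Kos(A)$. Put $w_i=\iota_v\Omega_i$, so that $\iota w_i=-hg_i$. On $\Kos(B)$ we have $D\iota=\iota D-h\iota_v$, so $\iota D\omega_i=hg_i$. Consequently
$$\mu\omega_i,\qquad \zeta_i=D\omega_i+w_i,\qquad \alpha_i=-h\,dg_i-(d_i-1)w_i$$
are cycles. Their differences lie in $\Kos(A)$, by Lemma \ref{mu} and the formula $D\omega_i=d(DF_i)-h\,dg_i$. Thus every boundary $2$-form $\beta$ of degree $\sigma-d_i$ satisfies
\begin{equation}\label{three}
\av{\mu\omega_i\beta}=\av{\zeta_i\beta}=\av{\alpha_i\beta}.
\end{equation}

\emph{Step 2: pointwise identities.} Choose a hyperplane $U\subseteq L^4$ containing $v$ and none of the $\bar z$. Write $\doteq$ for equality of forms after restriction to $U$. On $U$ the $\omega_i$ are a basis of the $1$-forms over $B$, and all $4$-forms vanish. A $3$-cycle is determined by its restriction. Define $E_{jk},T_{jk},\Gamma_{il}\in B$ by
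$$\Omega_j\omega_k\doteq E_{jk}\omega,\qquad w_j\Omega_k\doteq-T_{jk}\omega,\qquad D\omega_i\doteq\sum_l\Gamma_{il}\omega_l,$$
and put
$$S_{jk}=\tfrac12(E_{jk}+E_{kj}),\qquad\gamma=\tfrac12\sum\epsilon_{ijk}g_iE_{jk},\qquad\chi=\tfrac12\sum\epsilon_{ijk}g_iT_{jk}.$$
Since $D\omega=\mu\omega-hJ\iota_v\vol\doteq\mu\omega$, we have $\sum\Gamma_{ii}=\mu$. Applying $\iota_v$ to the $4$-forms $\Omega_j\Omega_k$, $\Omega_j\omega_k\omega_l$ and $w_i\Omega_j\omega_k$ gives
$$T_{jk}=-T_{kj},\qquad w_j\omega_k\omega_l\doteq(g_lE_{jk}-g_kE_{jl})\omega,\qquad w_iw_j\omega_k\doteq g_kT_{ij}\omega.$$
The form $\beta_{jk}=w_j\omega_k+g_j\Omega_k$ is a cycle of $\Kos(A)$, and these relations yield
\begin{align}
\textstyle\sum\epsilon_{ijk}\zeta_i\omega_j\omega_k&=(2\mu+4\gamma)\,\omega,\label{p1}\\
\beta_{jk}\omega_l&=(\epsilon_{jkl}\gamma+g_lS_{jk}-g_kS_{jl}+g_jS_{kl})\,\omega,\label{p2}\\
w_i\beta_{jk}&\doteq(g_kT_{ij}+g_jT_{ki})\,\omega.\label{p3}
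\end{align}

Next we claim that
\begin{equation}\label{negligible}
\av{g_lS_{jk}}=\av{\mu g_lS_{jk}}=0\qquad\text{whenever }d_j+d_k+d_l=\sigma.
\end{equation}
Indeed, $\Omega_j\omega_k+\Omega_k\omega_j$ is a $3$-cycle, so it equals $2JS_{jk}\,\iota\vol$. Its degree is less than $\sigma$, so it is a boundary. Its product with $h$ is the boundary $\iota(\Omega_j\Omega_k)$. Hence $JS_{jk}\in\cc$ and $Jg_lS_{jk}\in(\cc^2)_m$. The claim follows from Lemma \ref{mu} and the Euler--Jacobi formula.

\emph{Step 3: relations among the traces.} Put $C=\av{\nu\gamma}$ and $C'=\av\chi-\av\gamma^2$. Take $\beta=\nu\omega_j\omega_k$ in \eqref{three} and sum with the signs $\epsilon_{ijk}$. By \eqref{p1} we get $6\av{\nu^2}=2\av{\nu^2}+4C$. So $\av{\nu^2}=C$, and we must show that $C=0$.

By \eqref{p2}, \eqref{negligible} and Lemma \ref{koszul}(b), the form $\beta'_{jk}=\beta_{jk}-\av\gamma\omega_j\omega_k$ is a boundary. For distinct $i,j,k$, the same formulas and \eqref{three} give
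\begin{equation}\label{C}
\av{\zeta_i\beta'_{jk}}=\av{\alpha_i\beta'_{jk}}=\av{\mu\omega_i\beta'_{jk}}=\epsilon_{ijk}C.
\end{equation}
We have $h\beta'_{jk}=\iota\Xi$, where $\Xi=-w_j\Omega_k-\av\gamma\Omega_j\omega_k$. Therefore
$$\alpha_i\beta'_{jk}=\iota(dg_i\,\Xi)-(d_i-1)(g_i\Xi+w_i\beta'_{jk}).$$
If $\epsilon_{ijk}=1$, then \eqref{p3} shows that the cycle $g_i\Xi+w_i\beta'_{jk}$ equals $\chi\omega-\av\gamma\beta_{ij}\omega_k$. Applying $\av\cdot$, we find
\begin{equation}\label{each}
C=-(d_i-1)C'\qquad(i=1,2,3).
\end{equation}
If the degrees are not all equal, this forces $C=0$.

Finally suppose $d_1=d_2=d_3=d$. The polynomial $g_jDF_i-g_iDF_j$ vanishes on $\overline Z$, so it equals $\sum_lG_{ijl}F_l$ with $G_{ijl}\in R_{d-1}$. Taking differentials at the points of $\overline Z$ gives $g_jD\omega_i-g_iD\omega_j=\sum_lG_{ijl}\omega_l$, that is, $g_j\Gamma_{il}-g_i\Gamma_{jl}=G_{ijl}$. By \eqref{p2} and \eqref{p3},
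$$\sum\epsilon_{ijk}\zeta_i\beta_{jk}=\Big(2\mu\gamma+4\chi+\sum\epsilon_{ijk}G_{ijl}S_{kl}\Big)\omega.$$
Here $JG_{ijl}S_{kl}\in A_m$, so $\av{G_{ijl}S_{kl}}=0$. Now \eqref{C} and \eqref{p1} give
$$6C=2\av{\mu\gamma}+4\av\chi-\av\gamma\av{2\mu+4\gamma}=2C+4C'.$$
Thus $C'=C$, and \eqref{each} becomes $d\cdot C=0$.
\end{proof}

\subsection{Classification of Types}
\begin{lemma}\label{bound}
A geproci set of $N$ points in $\P^n_K$ with $n\geq4$ satisfies $p\leq N^6$.
\end{lemma}
\begin{proof}
Suppose $p>N^6$. The vector $1/J$ spans the annihilator of $A_m$ in $L^Z$, and $A_m$ is spanned by vectors of polynomials in $y$ of degree at most $m<N$. By Cramer's rule, $1/J$ is proportional to a vector of nonzero polynomials $c_z\in K[y]$ of degree less than $N^2$. Proposition \ref{variance} gives, for every $v$,
$$\sum_{z,w\in Z}\Big(\frac{D_vc_z}{c_z}-\frac{D_vc_w}{c_w}\Big)^2=2N^2\av{\nu^2}=0.$$
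Let $\pi\in K[y]$ be irreducible, and let $\kappa_z$ be its multiplicity in $c_z$. Since $\pi$ is not a $p$th power, we can choose $v$ with $\pi\nmid D_v\pi$. Multiplying the identity by $\pi^2$ and reducing modulo $\pi$ shows that $p$ divides $\sum_{z,w}(\kappa_z-\kappa_w)^2$. This nonnegative integer is less than $N^6$, so all the $\kappa_z$ are equal.

After removing a common factor we may therefore take every $c_z$ in $K$. Differentiate $\sum_zc_zf(\bar z)=0$, where $f$ is a monomial of degree $m$. We get $\sum_zc_z(\partial_vf)(\bar z)=0$. Since $p>m$, the forms $\partial_vf$ span $R_{m-1}$. Then $h\in A_1$ by \eqref{dual}, a contradiction.
\end{proof}

\begin{thm}\label{types}
Let $n\geq4$ and $2\leq a\leq b\leq d_3\leq\dots\leq d_{n-1}$.
\begin{enumerate}
\item[(a)] If $p>b^{3a^2}$, then $\P^n_K$ contains a geproci set of type $(a,b,d_3,\dots,d_{n-1})$ if and only if $p\mid d_i$ for all $i\geq3$.
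\item[(b)] For every $p$, there is a geproci set of type $(2,2,d_3,\dots,d_{n-1})$ if and only if $d_3\geq3$ and $p\mid d_i$ for all $i\geq3$.
\item[(c)] For every $p$, a geproci set of type $(a,b,d_3,\dots,d_{n-1})$ with $d_3>ab$ has $p\mid d_i$ for all $i\geq3$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (c) is Proposition \ref{gap} with $j=2$. In (b), existence is Example \ref{small}. Conversely, Theorem \ref{tame} allows at most two tame degrees, and the two quadrics account for both.

In (a), existence follows from Theorem \ref{lift}, with $Y$ a grid and $Q=p$. Conversely, let $Z$ have the given type, with $d_1=a$ and $d_2=b$. Let $j\geq2$ be the least index such that $j=r$ or $d_{j+1}>ad_j$. Then $d_i\leq b^{i-1}$ for $2\leq i\leq j$. If $j>a$, the degrees $d_1,\dots,d_{a+1}$ are at most $b^a<p$. They are then all tame, which contradicts Theorem \ref{tame}. Hence $j\leq a$, and
$$d_1\cdots d_j\leq b^{1+j(j-1)/2}\leq b^{a^2/2}<p^{1/6}.$$
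There is a geproci set of type $(d_1,\dots,d_j)$ in $\P^{j+1}_K$: it is $Z$ if $j=r$, and otherwise it is given by Proposition \ref{gap}. Lemma \ref{bound} forces $j=2$. So $d_3>ab$, and (c) applies.
\end{proof}

The results above suggest the following question. A positive answer would give $M(n,p)=4p^{n-3}$ for every odd $p$.

\begin{qstn}
In every characteristic $p>0$, are all but at most two of the degrees of a geproci set divisible by $p$?
\end{qstn}

\begin{thebibliography}{9}
\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CFFHMSS} L. Chiantini, \L. Farnik, G. Favacchio, B. Harbourne, J. Migliore, T. Szemberg and J. Szpond, \emph{Configurations of points in projective space and their projections}, arXiv:2209.04820.

\bibitem{AS} L. Chiantini, \L. Farnik, G. Favacchio, B. Harbourne, J. Migliore, T. Szemberg and J. Szpond, \emph{Interpolation on concurrent lines and the geproci property in positive characteristic}, arXiv:2609.03024.

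\bibitem{CM} L. Chiantini and J. Migliore, \emph{Sets of points which project to complete intersections}, arXiv:1904.02047.

\bibitem{F} G. Favacchio, \emph{When is the general projection of a finite set of points a complete intersection?}, arXiv:2612.14960.

\bibitem{G} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{K} J. Kettinger, \emph{The geproci property in positive characteristic}, arXiv:2307.04857.

\bibitem{KK} M. Kreuzer and E. Kunz, \emph{Traces in strict Frobenius algebras and strict complete intersections}, J. Reine Angew. Math. \textbf{381} (1987), 181--204.
\end{thebibliography}

\end{document}
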